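\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[The Euler--Maxwell system in a bounded domain]{Global existence and decay for the non-isentropic Euler--Maxwell system in a bounded domain with a conducting wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L50, 35L60, 35Q35, 35Q61, 35B40}

\begin{abstract}
The non-isentropic Euler--Maxwell system with relaxation is studied in a smooth bounded domain of $\R^3$ with an impermeable, perfectly conducting wall. Every steady state at rest is shown to be asymptotically stable under smooth perturbations that are small in $H^3$. The shape and topology of the domain, the doping profile, and the size of the steady electric and magnetic fields are arbitrary. Each additional derivative of the data yields a decay factor $(1+t)^{-1/2}$, and this rate cannot be improved in general.
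\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary. This paper concerns an electron gas enclosed in $\Omega$ and governed by the rescaled non-isentropic Euler--Maxwell system (see \cite[Appendix A]{FWK})
\begin{equation}\label{1.1}
\left\{\begin{aligned}
&\partial_tn+\nabla\cdot(nu)=0,\\
&\partial_tu+u\cdot\nabla u+\nabla\theta+\theta\nabla\ln n+u=-(E+u\times B),\\
&\partial_t\theta+u\cdot\nabla\theta+\tfrac23\theta\nabla\cdot u=\tfrac13|u|^2-(\theta-1),\\
&\partial_tE-\nabla\times B=nu,\qquad \partial_tB+\nabla\times E=0,\\
&\nabla\cdot E=b(x)-n,\qquad\nabla\cdot B=0,\qquad (t,x)\in(0,\infty)\times\Omega.
\end{aligned}\right.
\end{equation}
The components of $W=[n,u,\theta,E,B]$ are the density, velocity and temperature of the electrons and the electric and magnetic fields. The doping profile $b\in C^\infty(\overline\Omega)$ is given. The wall is impermeable and perfectly conducting, so that, with $\nu$ the outer normal,
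\begin{equation}\label{1.2}
u\cdot\nu=0,\quad E\times\nu=0\quad\text{on }\partial\Omega,\qquad W|_{t=0}=W_0 .
\end{equation}

Let $\Gamma_i$ be the components of $\partial\Omega$. The smooth steady states at rest are $\bar W=[\bar n,0,1,\bar E,\bar B]$ with
\begin{equation}\label{1.3}
\begin{gathered}
\bar n=e^{\phi},\quad\bar E=-\nabla\phi,\quad-\Delta\phi+e^\phi=b,\quad\phi\text{ constant on each }\Gamma_i,\\
\nabla\times\bar B=0,\qquad\nabla\cdot\bar B=0 .
\end{gathered}
\end{equation}
They exist for every $b$ and all values of the constants (Appendix A). The field $\bar B$ need not be tangent to the wall.

Let $\PP$ be the orthogonal projection of $L^2(\Omega)^3$ onto the orthogonal complement of the curl-free fields. We call $W_0\in C^\infty(\overline\Omega)$ \emph{admissible} if $n_0,\theta_0>0$, if the time derivatives of all orders at $t=0$, computed from \eqref{1.1}, satisfy the boundary conditions, and if
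\begin{equation}\label{1.4}
\nabla\cdot E_0=b-n_0,\qquad\int_{\Gamma_i}(E_0-\bar E)\cdot\nu\,dS=0,\qquad\PP(B_0-\bar B)=B_0-\bar B .
\end{equation}
The wall charges $\int_{\Gamma_i}E\cdot\nu\,dS$ and the field $(I-\PP)B$ are conserved. Hence the last two conditions are necessary for convergence to $\bar W$. They hold, together with the compatibility conditions, if $W_0-\bar W$ is compactly supported in $\Omega$ and $B_0-\bar B$ is the curl of a compactly supported field.

Without a boundary, the theory of small solutions is well developed. For the isentropic system near a constant state, global existence and decay are due to Peng, Wang and Gu \cite{PWG}, Duan \cite{Duan}, Ueda, Wang and Kawashima \cite{UWK}, and Ueda and Kawashima \cite{UK}. Feng, Wang and Kawashima \cite{FWK} treated \eqref{1.1} in $\R^3$ with $b=1$. Large non-constant steady states were shown to be stable on the torus by Peng \cite{Peng} and by Liu and Peng \cite{LP}, and in $\R^3$ by Liu, Guo and Peng \cite{LGP}. With a wall, the closest result is that of Guo and Strauss \cite{GS}, who proved exponential stability of large steady states of the Euler--Poisson system. That system has no magnetic field; see \cite{CTZ,PSX} for recent work on it. Global solutions are also known for the damped Euler equations in a bounded domain \cite{PZ}, for a one-dimensional Euler--Maxwell model \cite{CJW}, and for the relativistic Vlasov--Maxwell--Landau system in a conducting cavity \cite{DGY}. We know of no global existence result for the Euler--Maxwell system in a three-dimensional domain with boundary, even near a constant state.

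We solve this problem for all the steady states \eqref{1.3}. Below, $\|\cdot\|_k$ is the norm of $H^k(\Omega)$.

\begin{theorem}\label{thm1.1}
Let $\bar W$ satisfy \eqref{1.3}. There is $\delta_0>0$ with the following property. If $W_0$ is admissible and $\|W_0-\bar W\|_3\le\delta_0$, then \eqref{1.1}--\eqref{1.2} has a unique solution $W\in C^\infty([0,\infty)\times\overline\Omega)$. For all integers $k\ge1$, $l\ge0$ and all $t\ge0$,
\begin{equation}\label{1.5}
\|W(t)-\bar W\|_k\le C(1+t)^{-l/2}\|W_0-\bar W\|_{k+l}.
\end{equation}
The constant $C$ depends only on $\Omega$, $\bar W$, $k+l$ and, when $k+l\ge5$, on an upper bound for $\|W_0-\bar W\|_{k+l-1}$.
\end{theorem}

Unlike in \cite{GS}, there is no uniform exponential decay. We prove that the exponent in \eqref{1.5} is optimal for the constant state in every domain of revolution. We do not claim a lower bound for the other cases.

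\begin{theorem}\label{thm1.2}
Let $\Omega$ be invariant under the rotations about an axis, and let $b=1$, $\bar W=[1,0,1,0,0]$. For $k\ge1$ and $l\ge0$ there is $c>0$ such that, for each $t\ge0$, some admissible data $W_0\ne\bar W$, arbitrarily close to $\bar W$ in $C^\infty(\overline\Omega)$, give
\[
\|W(t)-\bar W\|_k\ge c(1+t)^{-l/2}\|W_0-\bar W\|_{k+l}.
\]
\end{theorem}

The scheme of the proof is that of \cite{FWK}, which builds on \cite{Duan,UWK}. The energy identity damps only $u$ and $\theta$. The skew-symmetric coupling passes this damping to the density, and then to the field with the loss of one derivative. An iteration finally trades derivatives for decay. We carry this out in three steps.

The first step is to recover the dissipation of the density and of the field. In \cite{FWK} this is done by cross terms such as $\langle u,\nabla n\rangle$ and $\langle u,E\rangle$. At a wall they produce the integral $\int_{\partial\Omega}(n-\bar n)(E-\bar E)\cdot\nu\,dS$, which \eqref{1.2} does not control: the surface charge couples light waves to sound waves. We use the Fourier transform in time rather than in space, estimate the magnetic field first in $H^{-1}$, where the wall is invisible, and interpolate. This gives the dissipation of \cite{FWK} with no further loss (Theorem \ref{thm4.1}). Passing from such a frequency estimate to a time integral by a cut-off is a device of control theory \cite{BZ}.

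The second step concerns space derivatives. As in \cite{Sch,GS,Peng,DGY}, the full energy identity is used only for time derivatives, and div--curl estimates supply the rest. This requires a bound for the vorticity. In \cite{GS} the vorticity solves a damped transport equation. Here its equation also contains $\nabla\times(u\times\bar B)$ and $\nabla\theta\times\bar E$, which have the same order as the damping and may be much larger. We show that, for the generalized vorticity $\nabla\times u-(B-\bar B)$ (compare \cite{GIP}) and the gradient of the entropy, these terms are skew-symmetric up to tangential derivatives. The tangential derivatives are estimated separately. This is why $\bar E$ and $\bar B$ need not be small.

The third step derives \eqref{1.5} from the resulting family of energy inequalities. Azimuthal waves give the lower bound.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_{-1}$ for the norm dual to that of $H^1_0(\Omega)$. The symbols $\partial$ and $\partial^\alpha$ denote derivatives in $(t,x)$, and $\partial_x^\beta$ denotes derivatives in $x$. We put
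\[
D_t=\partial_t+u\cdot\nabla,\qquad\tn{f}_k=\sum_{j=0}^k\|\partial_t^jf\|_{k-j},\qquad k'=\max\{3,k-1\}.
\]

Section 2 transforms the system and states three propositions. Section 3 proves global existence. Section 4 treats the linearized equations, and Section 5 proves the upper and lower bounds for the decay.

\section{Transformation of system \eqref{1.1}}

Following \cite{LP}, we take the logarithm of the pressure as an unknown. With $a=\sqrt{2/5}$, set
\begin{equation}\label{2.1}
q=\ln\frac{n\theta}{\bar n},\quad\sigma=a\Big(\frac32\ln\theta-\ln\frac n{\bar n}\Big),\quad F=E-\bar E,\quad G=B-\bar B .
\end{equation}
Then $\vartheta:=\ln\theta=\frac25q+a\sigma$ and $\ln(n/\bar n)=q-\vartheta$. Since $\nabla\bar n=-\bar n\bar E$, system \eqref{1.1} is equivalent to
\begin{equation}\label{2.2}
\left\{\begin{aligned}
&\tfrac35D_tq+\nabla\cdot u-\tfrac35u\cdot\bar E+\tfrac35\vartheta=S_1,\\
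&\theta^{-1}D_tu+\nabla q+u+u\times\bar B-\vartheta\bar E+F=S_2,\\
&D_t\sigma+a\,u\cdot\bar E+\tfrac32a\vartheta=S_3,\\
&\partial_tF-\nabla\times G-\bar nu=S_4,\\
&\partial_tG+\nabla\times F=0,\\
&\nabla\cdot F+\bar n(q-\vartheta)=S_5,\qquad\nabla\cdot G=0 .
\end{aligned}\right.
\end{equation}
Here, with $h=\vartheta-1+\theta^{-1}(1+\frac13|u|^2)$,
\begin{gather*}
S_1=\tfrac35h,\quad S_3=\tfrac32ah,\quad S_4=\bar n(e^{q-\vartheta}-1)u,\quad S_5=-\bar n(e^{q-\vartheta}-1-q+\vartheta),\\
S_2=(1-\theta^{-1})(u+u\times\bar B+F)+(1-\theta^{-1}-\vartheta)\bar E-\theta^{-1}u\times G .
\end{gather*}
We also use the momentum equation in the form
\begin{equation}\label{2.3}
D_tu+\theta\nabla q+u+u\times\bar B-\vartheta\bar E+F=S_6:=(\theta-1-\vartheta)\bar E-u\times G .
\end{equation}
Write $V=[q,u,\sigma]$, $U=[V,F,G]$ and $S=[S_1,\dots,S_6]$. Each $S_i$ is a sum of terms $\Phi(x,V)U_j$ with $\Phi$ smooth and $\Phi(x,0)=0$. The conditions \eqref{1.2} and \eqref{1.4} give
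\begin{equation}\label{2.4}
u\cdot\nu=0,\ \ F\times\nu=0\ \text{ on }\partial\Omega,\qquad\int_{\Gamma_i}F\cdot\nu\,dS=0,\qquad\PP G=G .
\end{equation}
The last two properties persist in time. Indeed $\int_{\Gamma_i}(\nabla\times G+nu)\cdot\nu\,dS=0$, and $\nabla\times F$ is orthogonal to the curl-free fields.

The energy functional and the dissipation rate are
\begin{equation}\label{2.5}
\cE_k=\tn{U}_k^2,\qquad\cD_k=\tn{V}_k^2+\cE_{k-1}.
\end{equation}
Thus the field enters $\cD_k$ with one derivative less than in $\cE_k$.

\begin{prop}\label{prop2.1}
If the data are admissible and $\|U_0\|_3$ is small enough, then \eqref{2.2}, \eqref{2.4} has a unique global smooth solution. For $k\ge1$ and $0\le t_0\le t$,
\begin{equation}\label{2.6}
\cE_k(t)+\int_{t_0}^t\cD_k\le C_k\cE_k(t_0),
\end{equation}
where $C_k$ depends only on $\Omega$, $\bar W$, $k$ and an upper bound for $\|U_0\|_{k'}$.
\end{prop}

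\begin{prop}\label{prop2.2}
This solution satisfies $\cE_k(t)\le C(1+t)^{-l}\|U_0\|_{k+l}^2$ for $k\ge1$ and $l\ge0$, with $C$ as in Theorem \ref{thm1.1}.
\end{prop}

\begin{prop}\label{prop2.3}
In the setting of Theorem \ref{thm1.2}, for each $t\ge0$ there is a nonzero divergence-free $F_0\in C_c^\infty(\Omega)$ such that, for all small $\varepsilon>0$, the solution with data $[V,F,G]=[0,\varepsilon F_0,0]$ satisfies
\[
\|[F,G](t)\|_k\ge c(1+t)^{-l/2}\|\varepsilon F_0\|_{k+l},
\]
with $c>0$ independent of $t$ and $\varepsilon$.
\end{prop}

When $U$ is small in $L^\infty$, Moser's inequality shows that $\|U\|_k$ and $\|W-\bar W\|_k$ are comparable. Hence these propositions imply Theorems \ref{thm1.1} and \ref{thm1.2}.

\section{Global solutions for system \eqref{2.2}}

We begin with two known results.

\begin{lemma}[Div--curl estimates, see \cite{ABDG} and {\cite[Chapter IX]{DL}}]\label{L3.1}
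Let $m\ge1$ and let $v$ be a smooth vector field on $\overline\Omega$.

{\rm(i)} If $v\cdot\nu=0$ or $v\times\nu=0$ on $\partial\Omega$, then
\[
\|v\|_m\le C(\|\nabla\times v\|_{m-1}+\|\nabla\cdot v\|_{m-1}+\|v\|).
\]

{\rm(ii)} If $v\times\nu=0$, $\nabla\cdot v=0$ and $\int_{\Gamma_i}v\cdot\nu\,dS=0$ for all $i$, then $\|v\|\le C\|\nabla\times v\|$.

{\rm(iii)} The range of $\PP$ consists of the curls of fields with zero tangential trace. Its elements are divergence-free and tangent to $\partial\Omega$. One has $\nabla\times\PP v=\nabla\times v$ and $\|\PP v\|_m\le C\|\nabla\times v\|_{m-1}$. The field $(I-\PP)v$ is the orthogonal sum of a gradient and an element of a fixed finite-dimensional space of smooth tangent fields.
\end{lemma}

\begin{lemma}[Local existence, \cite{Gues}; see also \cite{Sch,Sec}]\label{L3.2}
Consider a quasilinear symmetric hyperbolic system with smooth coefficients in $\Omega$, with boundary condition $U\in\mathcal N(x)$, where $\mathcal N(x)$ is a smoothly varying linear subspace. Suppose that, for states in $\mathcal N(x)$, the boundary matrix is independent of the state and has constant rank, and that $\mathcal N(x)$ is a maximal subspace on which it is nonnegative. Then $C^\infty$ data that are compatible to all orders give a unique $C^\infty$ solution on some time interval.
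\end{lemma}

This applies to the first five equations of \eqref{2.2}. When $u\cdot\nu=0$, the quadratic form of their boundary matrix at a vector $[\tilde q,\tilde u,\tilde\sigma,\tilde F,\tilde G]$ is $2\tilde q\,\tilde u\cdot\nu+2\nu\cdot(\tilde F\times\tilde G)$. It has three positive and three negative eigenvalues. It vanishes on the subspace $\{\tilde u\cdot\nu=0,\ \tilde F\times\nu=0\}$, which has codimension three. The divergence equations are propagated by the evolution.

The next lemma collects the nonlinear estimates.

\begin{lemma}\label{L3.3}
Let $k\ge1$ and $\cE_{k'}\le M$, and put $\mu=\cD_{k'}^{1/2}$. Let $\Phi$ be a smooth function of $V$. With $C=C(k,M,\Phi)$,
\begin{gather*}
\tn{S}_k+\tn{(\Phi(V)-\Phi(0))\partial V}_{k-1}\le C\mu\cE_k^{1/2},\\
\tn{S_4}_k\le C\mu\cD_k^{1/2},\qquad\tn{S}_{k-1}\le C\cE_{k-1}^{1/2},\\
\|[\partial^\alpha,\Phi(V)]\partial V\|\le
\begin{cases}C\mu\cE_k^{1/2},&|\alpha|\le k,\\ C\cE_{k-1}^{1/2},&|\alpha|\le k-1.\end{cases}
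\end{gather*}
Moreover, a solution of \eqref{2.2} satisfies $\cE_k\le C\|U\|_k^2$, with $C$ depending only on $k$ and a bound for $\|U\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Recall that $\|fg\|\le C\|f\|_{m_1}\|g\|_{m_2}$ if $m_1,m_2\ge0$ and $m_1+m_2\ge2$. It follows that, for $|\alpha|+|\beta|\le l$,
\begin{equation}\label{3.1}
\|\partial^\alpha f\,\partial^\beta g\|\le C\tn{f}_{\max\{2,l-1\}}\tn{g}_l+C\tn{f}_l\tn{g}_{\min\{2,l\}} .
\end{equation}
The second term is needed only when $\beta=0$ and $l\ge3$. The chain rule and induction on $l$ then give $\tn{\Phi(x,V)-\Phi(x,0)}_l\le C\tn{V}_l$ for $l\le\max\{k,3\}$.

Note that $\tn{V}_{k'}+\tn{U}_2\le C\mu\le C$. Apply \eqref{3.1} with $f=\Phi(x,V)-\Phi(x,0)$ and $g=U$, $u$ or $\partial V$ to obtain the first two lines. For the commutator take $f=\partial(\Phi(V))$, $g=\partial V$ and $l=|\alpha|-1$.

Finally, by \eqref{2.2}, $\partial_t^jU$ is a sum of terms $\Phi(x,U)\partial_x^{\beta_1}U\cdots\partial_x^{\beta_r}U$ with $r\ge1$ and $\sum|\beta_i|\le j$. The last assertion follows from the Gagliardo--Nirenberg inequality.
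\end{proof}

We also need tangential derivatives. Let $d$ be the distance to $\partial\Omega$. Extend the normal by $\nu=-\zeta(d)\nabla d$, where $\zeta$ is smooth, supported near $0$, $\zeta(0)=1$, and $0\le\zeta(d)<1$ for $d>0$. The fields
\[
Z_i=\partial_i-\nu_i\,\nu\cdot\nabla,\qquad i=1,2,3,
\]
are tangent to $\partial\Omega$. Let $Z^\gamma$ denote any product of $|\gamma|$ of them, and put $|f|_m^2=\sum_{|\gamma|\le m}\|Z^\gamma f\|^2$.

\begin{lemma}\label{L3.4}
{\rm(i)} For $m\ge1$ and $\epsilon>0$,
\[
\sum_{|\beta|\le m-1}\big(\|Z\partial_x^\beta f\|+\|d\,\nabla\partial_x^\beta f\|\big)\le\epsilon\|f\|_m+C_\epsilon|f|_m .
\]

{\rm(ii)} If $v\cdot\nu=0$ on $\partial\Omega$ and $|\gamma|\le m$, then
\[
\big|\langle Z^\gamma\nabla p,Z^\gamma v\rangle+\langle Z^\gamma p,Z^\gamma\nabla\cdot v\rangle\big|\le C\|p\|_m\|v\|_m .
\]
\end{lemma}

\begin{proof}
(i) On $\{d\ge\delta\}$ the $Z_i$ span all directions, so the $H^m$ norm of $f$ there is at most $C_\delta|f|_m$. Splitting $\Omega$ at $d=\delta$ gives the bound for the terms with the factor $d$.

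Near the boundary use normal coordinates $(x',d)$. Each $Z_i$ is a smooth combination of $\partial_{x'}$ and $d\,\partial_d$, and each $\partial_{x'}$ is a smooth combination of the $Z_i$. After localization it remains to use the half-space inequality
\[
\|\partial_d^j\partial_{x'}^\beta f\|\le\epsilon\|\partial_d^mf\|+C_\epsilon\sum_{|\beta'|\le m}\|\partial_{x'}^{\beta'}f\|,\qquad j<m,\quad j+|\beta|\le m .
\]
It follows from the Fourier transform in $x'$ and interpolation on the half-line.

(ii) Let $|\gamma|\ge1$; the other case is trivial. The commutator $[Z^\gamma,\nabla]$ has order $|\gamma|$. So, up to an error $C\|p\|_m\|v\|_m$, the expression equals $\int_{\partial\Omega}Z^\gamma p\,(\nu\cdot Z^\gamma v)\,dS$. On $\partial\Omega$ we have $Z^\gamma(\nu\cdot v)=0$. Hence $\nu\cdot Z^\gamma v$ involves only $|\gamma|-1$ derivatives of $v$ and is bounded in $H^{1/2}(\partial\Omega)$ by $C\|v\|_m$. The factor $Z^\gamma p$ is a tangential derivative of a trace, so it is bounded in $H^{-1/2}(\partial\Omega)$ by $C\|p\|_m$.
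\end{proof}

\subsection{A priori estimates}
No smallness is assumed in the following theorem. Its proof uses Theorem \ref{thm4.1}, a linear result that depends only on Lemma \ref{L3.1}.

\begin{theorem}\label{thm3.1}
Let $k\ge1$, and let $U$ be a smooth solution of \eqref{2.2}, \eqref{2.4} on $[0,T]$ with $\cE_{k'}\le M$. Then, for $0\le t_0\le t\le T$,
\begin{equation}\label{3.2}
\cE_k(t)+\int_{t_0}^t\cD_k\le C\cE_k(t_0)+C\int_{t_0}^t\cD_{k'}\cE_k ,
\end{equation}
where $C$ depends only on $\Omega$, $\bar W$, $k$ and $M$.
\end{theorem}

\begin{proof}
We argue by induction on $k$. Time integrals and suprema are taken over $[t_0,t]$. Let $\mu=\cD_{k'}^{1/2}$ and
\[
\cI=\cE_k(t_0)+\int\big(\mu\cE_k^{1/2}\cD_k^{1/2}+\mu^2\cE_k\big).
\]
By Young's inequality it suffices to bound the left side of \eqref{3.2} by $C\cI$. Note that $\|V\|_{L^\infty}+\|\partial V\|_{L^\infty}\le C\mu\le C$.

\smallskip
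\noindent\emph{Step 1: time derivatives.} Put
\[
\cT=\sum_{j\le k}\int_\Omega\Big\{\bar n\big(\tfrac35|\partial_t^jq|^2+\theta^{-1}|\partial_t^ju|^2+|\partial_t^j\sigma|^2\big)+|\partial_t^j[F,G]|^2\Big\}dx .
\]
We claim that
\begin{equation}\label{3.3}
\sup\cT+\int\sum_{j\le k}\|\partial_t^j[u,\vartheta]\|^2\le C\cI .
\end{equation}
Apply $\partial_t^j$ to the first five equations of \eqref{2.2} and take the inner product with $\partial_t^j[\bar nV,F,G]$. The linear terms have coefficients independent of $t$, so it is enough to compute them for $j=0$. We have
\[
\bar n(q\nabla\cdot u+u\cdot\nabla q)=\nabla\cdot(\bar nqu)+\bar nq\,u\cdot\bar E .
\]
The total coefficient of $\bar n\,u\cdot\bar E$ is therefore $q-\frac35q-\vartheta+a\sigma=0$. The terms $\bar nu\cdot F$ cancel, $u\cdot(u\times\bar B)=0$, and the boundary integrals vanish by \eqref{2.4}. What remains is
\[
\int_\Omega\bar n\big(|u|^2+\vartheta(\tfrac35q+\tfrac32a\sigma)\big)dx=\int_\Omega\bar n\big(|u|^2+\tfrac32\vartheta^2\big)dx .
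\]
The transport terms are integrated by parts, using $u\cdot\nu=0$. By Lemma \ref{L3.3}, all nonlinear contributions are at most $C\mu\cE_k^{1/2}\cD_k^{1/2}$. For $\langle\partial_t^jS_4,\partial_t^jF\rangle$ this uses the separate bound for $S_4$. Integration in time gives \eqref{3.3}.

\smallskip
\noindent\emph{Step 2: dissipation of the pressure and the field.} We claim that
\begin{equation}\label{3.4}
\int\cS\le C\cI,\qquad\cS:=\sum_{j\le k}\|\partial_t^jV\|^2+\sum_{j\le k-1}\|\partial_t^j[F,G]\|^2 .
\end{equation}
Since $\cS\le C\cT$, intervals of bounded length are covered by \eqref{3.3}. So let $t-t_0>2$, and take $\chi\in C_c^\infty(t_0,t)$ with $0\le\chi\le1$, $|\chi'|\le2$ and $\chi=1$ on $[t_0+1,t-1]$.

The continuity equation reads
\[
\bar n\partial_t(q-\vartheta)+\nabla\cdot(\bar nu)=-\bar nu\cdot\nabla(q-\vartheta).
\]
Together with \eqref{2.2}, it shows that for $j\le k-1$ the functions $[q^*,u^*,F^*,G^*]=\chi\,\partial_t^j[q,u,F,G]$ satisfy \eqref{2.4} and
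\begin{gather*}
\bar n\partial_tq^*+\nabla\cdot(\bar nu^*)=f_1,\qquad\nabla q^*+F^*=f_2,\qquad\nabla\cdot F^*+\bar nq^*=f_5,\\
\partial_tF^*-\nabla\times G^*=f_3,\qquad\partial_tG^*+\nabla\times F^*=f_4 .
\end{gather*}
By Lemma \ref{L3.3},
\[
\|\partial_tu^*\|+\|f\|\le C\Big(\sum_{i\le k}\|\partial_t^i[u,\vartheta]\|+\mu\cE_k^{1/2}+|\chi'|\cT^{1/2}\Big).
\]
Extend by zero and take the Fourier transform in time. Theorem \ref{thm4.1}, Plancherel's theorem and \eqref{3.3} give
\[
\int\|[q^*,\partial_tq^*,F^*,G^*]\|^2\le C\int\big(\|\partial_tu^*\|^2+\|f\|^2\big)\le C\cI .
\]
Since $\sigma$ is a linear combination of $q$ and $\vartheta$, \eqref{3.4} follows.

\smallskip
\noindent\emph{Step 3: div--curl estimates.} Let $1\le m\le k$ and $j\le m-1$. We have $F\times\nu=0$ and $G\cdot\nu=0$, so Maxwell's equations and Lemmas \ref{L3.1} and \ref{L3.3} give
\[
\|\partial_t^j[F,G]\|_{m-j}\le C\big(\|\partial_t^{j+1}[F,G]\|_{m-j-1}+\cE_{m-1}^{1/2}\big).
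\]
By iteration,
\begin{equation}\label{3.5}
\tn{[F,G]}_m\le C\big(\|\partial_t^m[F,G]\|+\cE_{m-1}^{1/2}\big).
\end{equation}

For the fluid, put
\[
\cA=\|q\|_k+\|\nabla\cdot u\|_{k-1}+\sum_{j=1}^k\|\partial_t^jV\|_{k-j},\qquad
\cJ=\sum_{|\alpha|\le k-1}\|u\cdot\nabla\partial^\alpha V\| .
\]
For $0\le j\le k-1$, the first two equations of \eqref{2.2} and Lemma \ref{L3.3} give
\[
\|\nabla\partial_t^jq\|_{k-j-1}+\|\nabla\cdot\partial_t^ju\|_{k-j-1}\le C\big(\|\partial_t^{j+1}V\|_{k-j-1}+\cE_{k-1}^{1/2}+\cJ\big).
\]
For $1\le j\le k-1$, the third equation and the curl of \eqref{2.3} give
\[
\|\partial_t^j\sigma\|_{k-j}+\|\nabla\times\partial_t^ju\|_{k-j-1}\le C\big(\cE_{k-1}^{1/2}+\cJ\big).
\]
Here at most $k-1$ derivatives fall on each equation, and $\nabla\times(\theta\nabla q)$ is a commutator. Using Lemma \ref{L3.1}(i) and descending from $j=k-1$ to $j=0$, we obtain
\begin{equation}\label{3.6}
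\cA\le C\big(\|\partial_t^kV\|+\cE_{k-1}^{1/2}+\cJ\big).
\end{equation}

We next show that
\begin{equation}\label{3.7}
\sup\cE_{k-1}+\int\cQ^2\le C\cI,\qquad\cQ:=\cA+\cE_{k-1}^{1/2}+\mu\cE_k^{1/2}.
\end{equation}
If $k=1$, then $\cE_0\le C\cT$ and $\cE_0\le C\cS$. If $k\ge2$, the induction hypothesis gives $\sup\cE_{k-1}+\int\cD_{k-1}\le C\cI$, and \eqref{3.5} with $m=k-1$ gives $\cE_{k-1}\le C(\cS+\cD_{k-1})$. In both cases $\sup\cE_{k-1}+\int\cE_{k-1}\le C\cI$. Since $\cJ\le C\mu\cE_k^{1/2}$, \eqref{3.4} and \eqref{3.6} now yield \eqref{3.7}.

\smallskip
\noindent\emph{Step 4: vorticity and entropy.} By Lemma \ref{L3.1}(iii) there is a unique $A=\PP A$ with $\nabla\times A=G$. It satisfies $\partial_tA=-\PP F$ and $\|A\|_m\le C\|G\|_{m-1}$. Put
\[
w=\PP u-A,\qquad y=[w,\sigma].
\]
Then $w$ is divergence-free and tangent, and $\nabla\times(u-w)=G$. By Lemma \ref{L3.1},
\begin{equation}\label{3.8}
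\|u-w\|_k\le C\big(\cA+\cE_{k-1}^{1/2}\big),\quad\|y\|_{k-1}^2\le C\cE_{k-1},\quad\|y\|_m^2\le C\cD_m\ \ (m\ge1).
\end{equation}
We claim that
\begin{equation}\label{3.9}
\|y(t)\|_k^2+\int\|y\|_k^2\le C\cI .
\end{equation}

Define the $4\times4$ matrix $K(x)$ by $K[v,s]=[K_1[v,s],K_2[v,s]]$, where
\[
K_1[v,s]=v+v\times\bar B-as\bar E,\qquad K_2[v,s]=a\,v\cdot\bar E+\tfrac35s .
\]
The terms with $\bar E$ and $\bar B$ are skew-symmetric, so
\begin{equation}\label{3.10}
Y\cdot KY\ge\tfrac35|Y|^2\qquad\text{for all }Y\in\R^4 .
\end{equation}
Since $\partial_tw=\PP(\partial_tu+F)$, equation \eqref{2.3} gives
\begin{gather*}
\partial_tw+\PP(u\cdot\nabla w+K_1y)=-\PP R,\\
R=u\cdot\nabla(u-w)+\theta\nabla q+K_1[u-w,0]-\tfrac25q\bar E-S_6 .
\end{gather*}
The curl of the first two terms of $R$ is
\[
u\cdot\nabla G+\sum_i\nabla u_i\times\partial_i(u-w)+\nabla\theta\times\nabla q .
\]
By \eqref{3.1} and \eqref{3.8} its $H^{k-1}$ norm is at most $C\mu\cE_k^{1/2}$. Hence
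\[
\|\PP R\|_k\le C\|\nabla\times R\|_{k-1}\le C\cQ .
\]
Also $\|u\cdot\nabla w+K_1y\|_{k-1}\le C\cQ$. By Lemma \ref{L3.1}(iii), the image of this field under $I-\PP$ is a gradient $\nabla\pi$ plus a field in a finite-dimensional space. We normalize $\pi$ to have mean zero. The third equation of \eqref{2.2} reads
\[
D_t\sigma+K_2y=S_3-\tfrac35aq-a(u-w)\cdot\bar E .
\]
Altogether,
\begin{equation}\label{3.11}
D_ty+Ky=[\nabla\pi,0]+g,\qquad\|g\|_k+\|\pi\|_k\le C\cQ .
\end{equation}
By \eqref{3.1} and \eqref{3.8}, the commutator of $u\cdot\nabla$ or of $K$ with any of the operators of order at most $k$ used below, applied to $y$, has $L^2$ norm at most $C\cQ$. Moreover $\|\nabla\cdot u\|_{L^\infty}\|y\|_k\le C\cQ$.

First apply $Z^\gamma$, $|\gamma|\le k$, to \eqref{3.11} and take the inner product with $Z^\gamma y$. Since $\nabla\cdot w=0$, Lemma \ref{L3.4}(ii) bounds the term with $\pi$ by $C\|\pi\|_k\|w\|_k$. By \eqref{3.10},
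\begin{equation}\label{3.12}
\frac12\frac d{dt}|y|_k^2+\frac35|y|_k^2\le C\cQ\|y\|_k .
\end{equation}

Next let $|\beta|\le k-1$ and $Y=\partial_x^\beta y=[v,s]$. Apply $\partial_x^\beta\nabla\times$ to the first three components of \eqref{3.11} and $\partial_x^\beta\nabla$ to the fourth. This removes $\pi$ and gives
\[
\frac12\frac d{dt}\big(\|\nabla\times v\|^2+\|\nabla s\|^2\big)+\int_\Omega\mathcal B\,dx\le C\cQ\|y\|_k ,
\]
where, with $e_i$ the coordinate vectors,
\[
\mathcal B=(\nabla\times v)\cdot\sum_ie_i\times K_1\partial_iY+\sum_i\partial_is\,K_2\partial_iY .
\]
Insert $\partial_iY=\nu_iY_\nu+Z_iY$, where $Y_\nu=\nu\cdot\nabla Y=[v_\nu,s_\nu]$. Up to an error $C|ZY||\nabla Y|$, the quantity $\mathcal B$ equals
\[
(\nu\times v_\nu)\cdot(\nu\times K_1Y_\nu)+|\nu|^2s_\nu K_2Y_\nu
=|\nu|^2\,Y_\nu\cdot KY_\nu-(\nu\cdot v_\nu)(\nu\cdot K_1Y_\nu).
\]
Since $\nabla\cdot v=0$, we have $\nu\cdot v_\nu=-\sum_iZ_iv_i$, so the last term is also an error of that type. As $|\nabla Y|\le|\nu||Y_\nu|+|ZY|$, \eqref{3.10} gives the pointwise bound
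\[
\mathcal B\ge c|\nabla Y|^2-C|ZY|^2 .
\]
Sum over $\beta$ and use Lemma \ref{L3.4}(i). With $\mathcal H=\|\nabla\times w\|_{k-1}^2+\|\nabla\sigma\|_{k-1}^2$ we get
\[
\frac d{dt}\mathcal H+c\|y\|_k^2\le C|y|_k^2+C\cQ\|y\|_k .
\]
Adding a large multiple of \eqref{3.12}, we obtain
\[
\frac d{dt}\big(\mathcal H+C_1|y|_k^2\big)+\frac c2\|y\|_k^2\le C\cQ^2 .
\]
By Lemma \ref{L3.1}(i), $\mathcal H+C_1|y|_k^2$ is comparable to $\|y\|_k^2$. Thus \eqref{3.9} follows from \eqref{3.7}.

By \eqref{3.8},
\begin{equation}\label{3.13}
\tn{V}_k\le C\big(\cA+\|y\|_k+\cE_{k-1}^{1/2}\big).
\end{equation}
Hence \eqref{3.7} and \eqref{3.9} give $\int\cD_k\le C\cI$.

\smallskip
\noindent\emph{Step 5: the bound at time $t$.} It remains to absorb $\cJ$ in \eqref{3.6} without using smallness. Put
\[
\cC=\sum_{j+|\gamma|\le k}\int_\Omega\big(\tfrac35|Z^\gamma\partial_t^jq|^2+\theta^{-1}|Z^\gamma\partial_t^ju|^2+|Z^\gamma\partial_t^j\sigma|^2\big)dx .
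\]
Apply $Z^\gamma\partial_t^j$ to the first three equations of \eqref{2.2} and take the inner product with $Z^\gamma\partial_t^jV$. Lemmas \ref{L3.3} and \ref{L3.4}(ii), and then \eqref{3.5}, give
\[
\frac d{dt}\cC\le C\cE_k\le C(\cD_k+\cT).
\]
If $t-t_0\le1$, integrate from $t_0$. Otherwise integrate from $t_1\in[t-1,t]$ and average in $t_1$, using $\cC\le C\cD_k$. In both cases $\cC(t)\le C\cI$.

Now $u\cdot\nabla=\sum_iu_iZ_i+(u\cdot\nu)\,\nu\cdot\nabla$, and $|u\cdot\nu|\le Cd$. Lemma \ref{L3.4}(i), applied to each $\partial_t^jV$, gives
\[
\cJ\le\epsilon\tn{V}_k+C_\epsilon\cC^{1/2}.
\]
Choose $\epsilon$ small in \eqref{3.6} and \eqref{3.13}. Together with \eqref{3.5}, this shows that at time $t$
\[
\cE_k\le C\big(\cT+\cC+\|y\|_k^2+\cE_{k-1}\big)\le C\cI .
\]
This proves \eqref{3.2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop2.1}}
Let $[0,T^*)$ be the maximal interval of existence of the smooth solution given by Lemma \ref{L3.2}. Let $C_*\ge1$ be the constant in \eqref{3.2} for $k=3$ and $M=1$. As long as $\cE_3\le1/(2C_*)$, we have
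\[
\cE_3(t)+\frac12\int_{t_0}^t\cD_3\le C_*\cE_3(t_0).
\]
Since $\cE_3(0)\le C\|U_0\|_3^2$, a continuity argument extends this to $[0,T^*)$ when $\|U_0\|_3$ is small.

If $\sup\cE_{k'}$ and $\int_0^{T^*}\cD_{k'}$ are finite, then \eqref{3.2} and Gronwall's inequality give \eqref{2.6} on $[0,T^*)$. This covers $k=1,2,4$ at once, and all $k\ge5$ by induction. So every derivative of $U$ is bounded on $[0,T^*)\times\overline\Omega$. If $T^*$ were finite, $U$ would extend smoothly to $t=T^*$, and $U(T^*)$ would be compatible to all orders. Lemma \ref{L3.2} would then continue the solution, a contradiction. \qed

\section{Linearized equations of system \eqref{2.2}}

\subsection{Pointwise time-frequency estimate}
We use the following interpolation inequality. The point is that $g$ need not vanish on the boundary.

\begin{lemma}\label{L4.1}
For $g\in H^1(\Omega)$, $\|g\|^2\le C\|g\|_{-1}\|g\|_1$.
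\end{lemma}

\begin{proof}
For small $\delta>0$ let $\chi_\delta=\min\{1,d/\delta\}$, so that $\chi_\delta g\in H_0^1(\Omega)$. The trace inequality on the level sets of $d$ gives
\[
\|g\|^2\le\langle g,\chi_\delta g\rangle+\int_{d<\delta}|g|^2dx\le C\|g\|_{-1}\big(\|g\|_1+\delta^{-1}\|g\|\big)+C\delta\|g\|\|g\|_1 .
\]
Take $\delta=c\|g\|/\|g\|_1$ with $c$ small.
\end{proof}

\begin{theorem}\label{thm4.1}
Let $\tau\in\R$. Let $q,u,F,G$ be smooth complex-valued functions on $\overline\Omega$ that satisfy \eqref{2.4} and
\begin{equation}\label{4.1}
\begin{gathered}
i\tau\bar nq+\nabla\cdot(\bar nu)=f_1,\qquad\nabla q+F=f_2,\qquad\nabla\cdot F+\bar nq=f_5,\\
i\tau F-\nabla\times G=f_3,\qquad i\tau G+\nabla\times F=f_4 .
\end{gathered}
\end{equation}
Then, with $C$ independent of $\tau$,
\[
(1+|\tau|)\|q\|+\|F\|+\|G\|\le CX,\qquad X:=|\tau|\|u\|+\|f\| .
\]
\end{theorem}

\begin{proof}
Project $F$ orthogonally onto the gradients of the $H^1$ functions that are constant on each $\Gamma_i$. This gives $F=-\nabla\psi+F_s$. The field $F_s$ is divergence-free, has zero flux through each $\Gamma_i$, and satisfies $F_s\times\nu=0$. By Lemma \ref{L3.1}(ii),
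\[
\|F_s\|\le C\|\nabla\times F\|\le C(|\tau|\|G\|+X).
\]
The inner product of the equation for $f_3$ with $F_s$ gives
\[
|\tau|\|F_s\|^2\le\|G\|\|\nabla\times F\|+X\|F_s\|\le\|G\|(|\tau|\|G\|+X)+X\|F_s\| .
\]
Use the first bound for $|\tau|\le1$ and the second for $|\tau|\ge1$. In both cases $\|F_s\|\le C(\|G\|+X)$.

Next, $\nabla(q-\psi)=f_2-F_s$. Fix the additive constant in $\psi$ so that $q-\psi$ has mean zero. Then $\|q-\psi\|\le C(\|G\|+X)$. Since $\psi$ is constant on each $\Gamma_i$ and the fluxes of $F$ vanish,
\[
\|\nabla\psi\|^2=-\langle F,\nabla\psi\rangle=\langle\nabla\cdot F,\psi\rangle=\langle f_5-\bar nq,\psi\rangle .
\]
Hence $\|\nabla\psi\|^2+\langle\bar nq,q\rangle=\langle f_5,\psi\rangle+\langle\bar nq,q-\psi\rangle$, and therefore
\begin{equation}\label{4.2}
\|q\|+\|F\|\le C(\|G\|+X).
\end{equation}

We now estimate $G$. From $\nabla\times F=\nabla\times f_2$ we get $i\tau G=f_4-\nabla\times f_2$, so
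\[
|\tau|\|G\|_{-1}\le CX .
\]
On the other hand, $G=\PP G$, so Lemma \ref{L3.1}(iii) gives
\[
\|G\|_1\le C\|\nabla\times G\|\le C(|\tau|\|F\|+X).
\]
The two powers of $\tau$ cancel in Lemma \ref{L4.1}. With \eqref{4.2},
\[
\|G\|^2\le C\|G\|_{-1}(|\tau|\|F\|+X)\le CX(\|F\|+\|G\|)\le CX(\|G\|+X).
\]
Thus $\|q\|+\|F\|+\|G\|\le CX$, and then $\|\nabla q\|\le CX$.

Finally, take the inner product of the equation for $f_1$ with $\tau q$ and use $u\cdot\nu=0$. This gives
\[
\tau^2\|q\|^2\le C|\tau|\|u\|\|\nabla q\|+C|\tau|\|q\|\|f_1\|\le CX^2+CX|\tau|\|q\| ,
\]
so $|\tau|\|q\|\le CX$.
\end{proof}

\subsection{Slowly decaying solutions}
The linearized homogeneous system is obtained from \eqref{2.2} by replacing $D_t$ with $\partial_t$, $\theta^{-1}$ with $1$, and $S$ with $0$.

\begin{lemma}\label{L4.2}
In the setting of Theorem \ref{thm1.2}, for each $t\ge0$ there is a nonzero divergence-free $F_0\in C_c^\infty(\Omega)$ such that the solution of the linearized homogeneous system with data $[V,F,G]=[0,F_0,0]$ satisfies
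\[
\|[F,G](t)\|_k\ge c(1+t)^{-l/2}\|F_0\|_{k+l},
\]
with $c>0$ independent of $t$.
\end{lemma}

\begin{proof}
Use cylindrical coordinates $(r,\varphi,x_3)$ about the axis. The azimuthal fields $f(r,x_3)e_\varphi$ are divergence-free and tangent to $\partial\Omega$. They are exactly the fields that are equivariant under the rotations and odd under the meridian reflections. Hence they form an invariant subspace for the Dirichlet Laplacian $L=-\Delta$. On this subspace $L=\nabla\times\nabla\times$.

Let $F_0=\eta(r,x_3)\cos(\lambda x_3)e_\varphi$, where $\eta\ne0$ is smooth and supported away from the axis and from $\partial\Omega$. For large $\lambda$,
\[
\|F_0\|\ge c,\qquad\|L^{-1/2}F_0\|\le C\lambda^{-1},\qquad\|F_0\|_m\le C\lambda^m\quad(m\ge0).
\]
In the azimuthal subspace, solve by eigenfunction expansion
\[
\partial_t^2A+LA+u=0,\qquad\partial_tu+u=\partial_tA,\qquad[A,\partial_tA,u]|_{t=0}=[0,-F_0,0].
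\]
Then $q=\sigma=0$, $u$, $F=-\partial_tA$ and $G=\nabla\times A$ form the required smooth solution, and
\begin{equation}\label{4.3}
\frac d{dt}\|[u,F,G]\|^2=-2\|u\|^2 .
\end{equation}
The same identity for $L^{-1/2}[A,u]$ gives $\|L^{-1/2}F\|+\|A\|\le C\lambda^{-1}$ at all times. In particular $\|[F,G]\|_{-1}\le C\lambda^{-1}$. Since $\partial_t(u-A)+(u-A)=-A$, we also have $\|u\|\le C\lambda^{-1}$. So \eqref{4.3} gives
\[
\|F_0\|^2\ge\|[F,G](t)\|^2\ge\|F_0\|^2-C\lambda^{-2}(1+t).
\]
Choose $\lambda=C_0(1+t)^{1/2}$ with $C_0$ large. Then $\|[F,G](t)\|$ is comparable to $1$, and Lemma \ref{L4.1} gives $\|[F,G](t)\|_1\ge c\lambda$. Interpolation between $L^2$ and $H^k$ gives
\[
\|[F,G](t)\|_k\ge c\lambda^k\ge c\lambda^{-l}\|F_0\|_{k+l}.\qedhere
\]
\end{proof}

\section{Time-decay rates for system \eqref{2.2}}

\subsection{Proof of Proposition \ref{prop2.2}}
By \eqref{2.5}, $\cE_k\le\cD_{k+1}$. Using \eqref{2.6} first at order $k$ and then at order $k+1$, we get
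\[
\frac t2\,\cE_k(t)\le C\int_{t/2}^t\cE_k\le C\int_{t/2}^t\cD_{k+1}\le C\cE_{k+1}(t/2).
\]
Also $\cE_k(t)\le C\cE_{k+1}(t/2)$, by \eqref{2.6}. Hence $\cE_k(t)\le C(1+t)^{-1}\cE_{k+1}(t/2)$. After $l$ iterations,
\[
\cE_k(t)\le C(1+t)^{-l}\cE_{k+l}(2^{-l}t)\le C(1+t)^{-l}\cE_{k+l}(0)\le C(1+t)^{-l}\|U_0\|_{k+l}^2 .
\]
Only the constants $C_m$ with $m\le k+l$ have been used. This proves Proposition \ref{prop2.2}, and with it Theorem \ref{thm1.1}. \qed

\subsection{Proof of Proposition \ref{prop2.3}}
Fix $t$, and let $F_0$ and the linear solution $U^{\rm lin}$ be those of Lemma \ref{L4.2}. The data $[0,\varepsilon F_0,0]$ are admissible. For small $\varepsilon$ the corresponding solution $U^\varepsilon$ satisfies $\sup\tn{U^\varepsilon}_3=O(\varepsilon)$, by Proposition \ref{prop2.1}.

The difference $\varepsilon^{-1}U^\varepsilon-U^{\rm lin}$ solves the linearized system with zero data and a source that is $O(\varepsilon)$ in $L^2(\Omega)$. The energy computation in Step 1 of the proof of Theorem \ref{thm3.1} shows that $\varepsilon^{-1}U^\varepsilon(t)\to U^{\rm lin}(t)$ in $L^2(\Omega)$. By lower semicontinuity of the $H^k$ norm,
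\[
\liminf_{\varepsilon\to0}\varepsilon^{-1}\|[F^\varepsilon,G^\varepsilon](t)\|_k\ge c(1+t)^{-l/2}\|F_0\|_{k+l}.
\]
Replacing $c$ by $c/2$ proves Proposition \ref{prop2.3}, and with it Theorem \ref{thm1.2}. \qed

\appendix
\section{The steady states}

Fix real constants $c_i$. Let $\phi^\pm$ be equal to $c_i$ on $\Gamma_i$ and solve
\[
-\Delta\phi^+=b,\qquad-\Delta\phi^-=b-\max e^{\phi^+}.
\]
Then $\phi^-\le\phi^+$ are a subsolution and a supersolution of $-\Delta\phi+e^\phi=b$. So this equation has a smooth solution with boundary values $c_i$, and the solution is unique by the maximum principle.

The function $\psi_i=\partial\phi/\partial c_i$ solves $-\Delta\psi_i+\bar n\psi_i=0$ with $\psi_i=\delta_{ij}$ on $\Gamma_j$. Therefore
\[
\frac{\partial}{\partial c_i}\int_{\Gamma_j}\bar E\cdot\nu\,dS=-\int_\Omega\big(\nabla\psi_i\cdot\nabla\psi_j+\bar n\psi_i\psi_j\big)dx ,
\]
and this matrix is negative definite. Hence the wall charges are local coordinates on the family of states $[\bar n,\bar E]$. Moreover, for any smooth divergence-free $B_0$, the field $\bar B=(I-\PP)B_0$ satisfies \eqref{1.3} and the last condition in \eqref{1.4}. Thus the last two conditions in \eqref{1.4} serve to identify the limiting steady state.

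\end{document}
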